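# A short proof of the competitive division theorem for goods and bads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogomolnaia, Moulin, Sandomirskiy and Yanovskaya characterized the competitive divisions of a mixture of goods and bads under additive utilities in terms of the Nash product. We give a short, self-contained proof of their whole theorem. One lemma replaces prices by welfare weights, for all three signs of the budget at once and without classifying the items. In the nonconvex case, an equilibrium is read off from a finite list of linear inequalities and verified by the AM–GM inequality.

## 1. The theorem

A set $N$ of $n\ge1$ agents shares one unit of each item in a finite set $A$. Agent $i$ values a bundle $y\in\mathbb R_+^A$ at $u_i\cdot y$, where $u_i\in\mathbb R^A$ is arbitrary. An *allocation* is a family of bundles $z=(z_i)_{i\in N}$ with $\sum_i z_i=e:=(1,\dots,1)$. Its *profile* is $U=(u_i\cdot z_i)_{i\in N}$.

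The set $\Phi$ of all profiles is compact and convex. A profile $U$ is *efficient* if no other $V\in\Phi$ satisfies $V\ge U$. We write $\gg$ and $\ll$ for strict inequality in every coordinate.

An allocation $z$ is *competitive with budget* $\beta\in\{-1,0,1\}$ if there is a price vector $p\in\mathbb R^A$ such that, for each $i$:

- $z_i$ maximizes $u_i\cdot y$ over the affordable bundles $\{y\ge0: p\cdot y\le\beta\}$;
- $z_i$ is a cheapest such maximizer.

It is *competitive* if this holds for some $\beta$.

Let $N_+$ be the set of agents with $u_{ia}>0$ for some item $a$, and let $N_-=N\setminus N_+$. Put
$$\Gamma=\mathbb R_+^{N_+}\times\{0\}^{N_-},\qquad \Gamma^*=\mathbb R_{++}^{N_+}\times\{0\}^{N_-}.$$
The problem is *positive* if $\Phi\cap\Gamma^*\neq\varnothing$, *negative* if $\Phi\cap\Gamma=\varnothing$, and *null* if $\Phi\cap\Gamma=\{0\}$. Agents in $N_-$ never have positive utility, so
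$$\Phi\cap\Gamma=\Phi\cap\mathbb R_+^N. \tag{1}$$

Finally, $U\in\Phi$ is a *critical point* in $\Phi$ of a function $F$, smooth near $U$, if $U$ maximizes or minimizes $\nabla F(U)\cdot V$ over $V\in\Phi$.

**Theorem** ([1]).

(i) *A competitive allocation with budget $1$ exists if and only if the problem is positive. In that case an allocation is competitive if and only if its profile maximizes $\prod_{i\in N_+}U_i$ over $\Phi\cap\Gamma^*$. This profile is unique, positive on $N_+$ and zero on $N_-$.*

(ii) *A competitive allocation with budget $-1$ exists if and only if the problem is negative. In that case an allocation is competitive if and only if its profile $U$ is efficient, satisfies $U\ll0$, and is a critical point of $\prod_{i\in N}|U_i|$ in $\Phi$.*

(iii) *A competitive allocation with budget $0$ exists if and only if the problem is null. In that case an allocation is competitive if and only if its profile is $0$.*

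*Every problem is of one of these types, so a competitive allocation always exists.*

As usual, an empty product equals $1$.

## 2. Previous work and what is new

For goods alone, the result is due to Eisenberg and Gale [4]. For bads alone, it is due to the authors of [1]; see [3]. I know of two proofs of the full theorem: the original [1], and the proof of its extension to concave homogeneous utilities [2]. Both treat the equilibrium conditions separately for the three types of problem. This paper concerns the additive theorem of [1], not that extension.

Later work treats parts of the theorem. Brânzei and Sandomirskiy [5, Appendix A.2] give a short proof of the characterization in (ii) when all $u_{ia}<0$. Chaudhury, Garg, McGlaughlin and Mehta [6] find equilibria for mixed items by complementary pivoting. Boodaghians, Chaudhury and Mehta [7] approximate equilibria by an exterior-point method. For bads, Chaudhury, Kroer, Mehta and Nan [8] identify equilibria with the KKT points of a dual program.

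What is new here is the proof. It simplifies three things.

1. **One equivalence covers all budgets.** The proof in [1] sorts the items into three classes, determines the signs of their prices, proves a welfare theorem, and describes demand through ratios $u_{ia}/p_a$. It then constructs prices three times and proves three converses. Lemma 2 replaces this analysis. The key observation is that a cheapest optimal bundle is Pareto optimal for two linear objectives: utility and money saved.

2. **Existence in the negative case is a finite choice.** In [1], a level set of the Nash product is moved until it touches a boundary, and a common supporting hyperplane is analyzed. Here we pick one inequality from a finite list, write down a point, and check it by AM–GM. This step uses no limit, derivative, KKT condition or fixed point theorem.

3. **One elementary fact handles the special cases.** Lemma 1 disposes of satiated agents, null problems, and the "minimizes" alternative in the definition of a critical point. That alternative is not discussed in the proof in [1].

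Several ingredients are borrowed. Lemma 1 is classical (see Isermann [9]), and we prove it. Describing equilibria by welfare weights goes back to Negishi [10], and the price formula in Lemma 2 is that of [1, 4]. The positive case follows the usual Eisenberg–Gale argument. Passing from a supporting hyperplane to the reciprocals of its coefficients is a step of the iteration in [7]. Minimizing the product of the weights is the objective in [8].

## 3. Proof

### 3.1. Positive weights

Let $P$ be a nonempty polyhedron, that is, the solution set of finitely many weak linear inequalities. Let $f=(f_1,\dots,f_k)$ be a linear map, and put
$$D=\{V\in\mathbb R^k: V\le f(x)\text{ for some }x\in P\}.$$
Then
$$D\text{ is defined by finitely many inequalities }\mu\cdot V\le c,\text{ each with }\mu\ge0. \tag{2}$$
This is Fourier–Motzkin elimination. Remove the coordinates of $x$ one at a time, keeping the inequalities that do not involve the coordinate and requiring each lower bound on it to be at most each upper bound. We have $\mu\geq0$ because $D$ is nonempty and closed under decreasing any coordinate.

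Call $x\in P$ *Pareto optimal for $f$* if every $x'\in P$ with $f(x')\ge f(x)$ has $f(x')=f(x)$.

**Lemma 1.** *A point $x\in P$ is Pareto optimal for $f$ if and only if it maximizes $\lambda\cdot f$ over $P$ for some $\lambda\gg0$.*

*Proof.* "If" is immediate. Let $x$ be Pareto optimal. Raising coordinate $j$ of $f(x)$, however slightly, takes it out of $D$. So for each $j$, some inequality in (2) that is tight at $f(x)$ has $\mu_j>0$. The sum of all the tight inequalities therefore reads $\lambda\cdot V\le\lambda\cdot f(x)$ with $\lambda\gg0$. It holds on $D\supseteq f(P)$. ∎

### 3.2. Replacing prices by weights

Given $\beta$, put $\beta_i=\beta$ for $i\in N_+$ and $\beta_i=\min(\beta,0)$ for $i\in N_-$. Call $U\in\Phi$ **$\beta$-balanced** if there is $\lambda\gg0$ such that
$$U\text{ maximizes }\lambda\cdot V\text{ over }\Phi,\qquad\text{and}\qquad\lambda_iU_i=\beta_i\ \text{ for all }i.$$

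**Lemma 2.** *An allocation $z$ is competitive with budget $\beta$ if and only if its profile $U$ is $\beta$-balanced.*

*Proof.* Both directions pass through the condition
$$\lambda_i\,u_i\cdot y\le p\cdot y\quad\text{for all }y\ge0,\quad\text{with equality at }y=z_i. \tag{3}$$

*Balanced implies competitive.* Put $p_a=\max_i\lambda_iu_{ia}$, so that the inequalities in (3) hold. Giving each item to an agent who attains this maximum yields a profile $V$ with $\lambda\cdot V=p\cdot e$. Hence
$$\sum_i\lambda_iU_i\ge p\cdot e=\sum_ip\cdot z_i,$$
which forces the equalities in (3).

Thus $p\cdot z_i=\beta_i\le\beta$. For an affordable $y$, the number $\lambda_iu_i\cdot y$ is at most $\beta$ by (3), and at most $0$ if $i\in N_-$. It is therefore at most $\beta_i=\lambda_iU_i$, so $z_i$ is optimal. By (3), every bundle of utility $U_i$ costs at least $\lambda_iU_i=p\cdot z_i$.

*Competitive implies balanced.* Fix $i$. A bundle that is at least as good as $z_i$ and no more expensive is affordable, so it has the same utility and the same cost as $z_i$. Thus $z_i$ is Pareto optimal on $\mathbb R_+^A$ for the pair $(u_i\cdot y,\,-p\cdot y)$. By Lemma 1, it maximizes $\lambda_iu_i\cdot y-p\cdot y$ for some $\lambda_i>0$. A finite maximum of a linear function on $\mathbb R_+^A$ equals $0$, so (3) holds.

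Summing (3) over the bundles of any allocation gives $\lambda\cdot V\le p\cdot e=\lambda\cdot U$ for all $V\in\Phi$. It remains to check that $\lambda_iU_i=p\cdot z_i$ equals $\beta_i$.

- If $p\cdot z_i=\beta$, then $\beta_i=\beta$, because $i\in N_-$ would force $\beta=\lambda_iU_i\le0$.
- If $p\cdot z_i<\beta$, then $z_i$ is a local, hence global, maximizer of $u_i\cdot y$ on $\mathbb R_+^A$. So $U_i=0$ and $i\in N_-$. Then $\beta>p\cdot z_i=0$, and $\beta_i=0$. ∎

### 3.3. The balanced profiles

For each $\beta$ we now identify the balanced profiles and decide when they exist.

**Budget $0$.** By Lemma 1, a profile is $0$-balanced exactly when it equals $0$ and is efficient. By (1), there is such a profile exactly when the problem is null.

**Budget $1$.** Let $U$ be $1$-balanced. Then $U\in\Gamma^*$, and every $V\in\Phi\cap\Gamma^*$ satisfies
$$\sum_{i\in N_+}\frac{V_i}{U_i}=\lambda\cdot V\le\lambda\cdot U=|N_+|.$$
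By AM–GM and its equality case, $U$ is the unique maximizer of $\prod_{N_+}V_i$ over $\Phi\cap\Gamma^*$.

Conversely, let $U$ be a maximizer, and put
$$f(V)=\sum_{i\in N_+}\frac{V_i}{U_i},\qquad g(V)=\sum_{i\in N_-}V_i.$$
If $V\in\Phi$ has $g(V)\ge g(U)=0$, then $V$ vanishes on $N_-$, so $U+t(V-U)\in\Phi\cap\Gamma^*$ for small $t\ge0$. Differentiating the logarithm of the product at $t=0$ gives $f(V)\le f(U)$. Hence $U$ is Pareto optimal for $(f,g)$. By Lemma 1, applied to the polyhedron of allocations, $U$ maximizes $f+Mg$ over $\Phi$ for some $M>0$. So $U$ is $1$-balanced.

If a maximizer exists, the problem is positive by definition. If the problem is positive, the product has a positive maximum on the compact set $\Phi\cap\Gamma$, and this maximum is attained in $\Gamma^*$.

**Budget $-1$: characterization.** At a profile $U\ll0$, the gradient of $\prod_i|U_i|$ is a negative multiple of $\lambda=(1/|U_i|)_{i\in N}$. By definition, $U$ is $(-1)$-balanced exactly when $U\ll0$ and $U$ maximizes $\lambda\cdot V$ over $\Phi$. Such a profile is efficient and critical.

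Conversely, let $U\ll0$ be efficient and critical. We need only consider the case where $U$ minimizes $\lambda\cdot V$. By Lemma 1, $U$ also maximizes $\mu\cdot V$ for some $\mu\gg0$. Compare $U$ with the allocation that gives everything to agent $i$. Minimality gives $\lambda_iu_i\cdot e\ge-n$, that is, $u_i\cdot e\ge nU_i$. Maximality then gives
$$n\mu_iU_i\le\mu_i\,u_i\cdot e\le\mu\cdot U.$$
None of the numbers $\mu_iU_i$ exceeds their average, so they are all equal. Thus $\mu$ is a positive multiple of $\lambda$, and $U$ is $(-1)$-balanced.

**Budget $-1$: existence.** If some $U\ll0$ is efficient, then $\Phi$ misses $\mathbb R_+^N$, and the problem is negative.

Conversely, let the problem be negative. Take a finite description (2) of
$$D=\{V: V\le W\text{ for some }W\in\Phi\}.$$
By (1), $0\notin D$, so some of the inequalities have $c<0$. Rescale each of these to the form $\mu\cdot V\le-n$, and let $\Lambda$ be the finite nonempty set of resulting vectors $\mu$. Giving everything to agent $i$ shows that $\mu_i\,u_i\cdot e\le-n$, so $\mu\gg0$ for every $\mu\in\Lambda$.

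*Choose $\lambda\in\Lambda$ with the smallest product of coordinates, and put $U_i=-1/\lambda_i$.*

The point $U$ satisfies the inequalities with $c\ge0$, because $U\ll0$. It satisfies the others by AM–GM:
$$\mu\cdot U=-\sum_i\frac{\mu_i}{\lambda_i}\le-n\Big(\prod_i\frac{\mu_i}{\lambda_i}\Big)^{1/n}\le-n\qquad(\mu\in\Lambda).$$
So $U\le W$ for some $W\in\Phi$. Every $V\in\Phi$ satisfies $\lambda\cdot V\le-n=\lambda\cdot U$. Since $\lambda\gg0$, this forces $W=U$. Hence $U$ lies in $\Phi$ and is $(-1)$-balanced.

### 3.4. Conclusion

Lemma 2 and §3.3 show that each budget occurs exactly for the stated type of problem, and with exactly the stated allocations.

Two types overlap only if the problem is both positive and null. Then $0\in\Gamma^*$, so $N_+=\varnothing$, and (i) and (iii) both describe the allocations with profile $0$. In every case, therefore, the stated allocations are all the competitive ones.

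Finally, suppose the problem is neither negative nor null. Then some $V\in\Phi\cap\Gamma$ has a coordinate $V_k>0$. Give each agent in $N_+\setminus\{k\}$ the fraction $1/n$ of an item she values positively, and give all that remains to $k$. Call the resulting profile $W$. For small $\varepsilon>0$ we have $(1-\varepsilon)V+\varepsilon W\in\Phi\cap\Gamma^*$, so the problem is positive. This proves the theorem. ∎

## 4. Two remarks

**The equilibrium we construct.** The proof in [1] produces an equilibrium that maximizes $\prod_i|V_i|$ over the efficient profiles $V\le0$. The point $U$ constructed above does so too. Suppose a profile $V\le0$ has $\prod_i|V_i|>\prod_i|U_i|$. Then $V\ll0$, and AM–GM gives $\mu\cdot V<-n$ for all $\mu\in\Lambda$. So $V$ strictly satisfies every inequality of $D$ with $\mu\ne0$. It is therefore interior to $D$ and is not efficient.

**An example.** Take $u_1=(4,-5)$ and $u_2=(1,-5)$, the second example of [1]. Here $D$ is given by
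$$V_1\le4,\qquad V_2\le1,\qquad 2V_1+2V_2\le-2,\qquad 2V_1+8V_2\le-2.$$
So $\Lambda=\{(2,2),(2,8)\}$, and we choose $\lambda=(2,2)$. This gives $U=(-\tfrac12,-\tfrac12)$, the profile found in [1]. Lemma 2 supplies the prices $p=(8,-10)$, at which the bundles $z_1=(1,\tfrac9{10})$ and $z_2=(0,\tfrac1{10})$ each cost $-1$.
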